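\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Steady states near the Bahouri--Chemin patch]{Sharp Approximation and Symmetry Breaking for Steady Euler Flows near the Bahouri--Chemin Patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate at which smooth steady Euler flows on $\T$ can approximate the Bahouri--Chemin patch. We also show that regularizations of the equation of the patch, odd or not, have more and more solutions near it, and that the patch is a limit of steady patches with analytic boundary.
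\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
The vorticity of an ideal fluid on $\T=\R^2/\mathbb Z^2$ evolves by
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega .
\]
Its gradient grows at most double exponentially, and the known mechanism for such growth is the Bahouri--Chemin patch \cite{BC},
\[
\psi_0=(-\Delta)^{-1}\sgn(\sin 2\pi x\,\sin 2\pi y),\qquad -\Delta\psi_0=\sgn\psi_0 .
\]
This steady state underlies the constructions of Denisov \cite{D} on finite time intervals, of Kiselev and \v Sver\'ak \cite{KS} in the disk, and of Chen and Zhang \cite{CZ} for infinite-energy flows in the plane. It is therefore natural to ask which steady states lie near it. The local theory of Choffrut and \v Sver\'ak \cite{CS} does not apply, since $\psi_0$ has saddle points and the nonlinearity jumps at their level.

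Elgindi and Huang \cite{EH} proved that $\psi_0$ is a limit of smooth steady states. They take for $f_\epsilon$ the convolution of $\sgn$ with an even mollifier of width $\epsilon$. They then find a smooth curve of solutions of $-\Delta\psi_\epsilon=f_\epsilon(\psi_\epsilon)$, odd in each variable, with
\begin{equation}\label{EHrate}
\|\psi_\epsilon-\psi_0\|_{C^1}\le C\sqrt{\epsilon\ln(1/\epsilon)} .
\end{equation}
They prove uniqueness within their symmetry class, in a ball that shrinks with $\epsilon$. They also construct steady states with unbounded vorticity near $\psi_0$, whose optimal H\"older convergence was obtained by Huang and Zhang \cite{HZ}. We know of no later improvement of the theorem on smooth states, which is the subject of this paper.

The corners of the patch are cross singularities of an unstable free boundary problem, in the sense of \cite{MW,AW,ASW}. Rotating patches with right-angle corners were recently constructed in \cite{HTZ}. Such patches are conjectured to end the branches of smooth rotating patches \cite{HMW}. Our last theorem shows that $\psi_0$ is the endpoint of a branch of smooth steady patches.

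\subsection{Main results}
We consider
\begin{equation}\label{E}
-\Delta\psi=f(\psi)-m\quad\text{on }\T,
\end{equation}
where the constant $m$ necessarily equals $\int f(\psi)$. Every solution is a steady state, and it is smooth or analytic if $f$ is. The profile $f$ is taken from the following classes.
\begin{itemize}
\item $\cF_\epsilon$ consists of the Borel functions $f:\R\to[-1,1]$ with $|f(t)-\sgn t|\le 2\epsilon^2/t^2$ for $t\ne0$.
\item $\cM_\epsilon$ consists of the nondecreasing $f\in\cF_\epsilon$ that are locally Lipschitz on $\{|t|>\epsilon\}$, with $f'(t)\le\epsilon^2|t|^{-3}$ there.
\end{itemize}
The class $\cM_\epsilon$ contains the profile of \cite{EH}, the function $\tanh(t/\epsilon)$, and $\sgn(t+a)$ for $|a|\le\epsilon$.

Let $P=\{0,\frac12\}^2$ be the set of saddles of $\psi_0$. We call a function \emph{symmetric} if it is invariant under
\[
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(-y,-x),\qquad (x,y)\mapsto(\tfrac12-x,y).
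\]
This does not include oddness in $x$ or $y$. The first theorem gains a factor $\ln(1/\epsilon)$ over \eqref{EHrate} and allows general profiles.

\begin{theorem}\label{exist}
There is $\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$, and let $f\in\cF_\epsilon$ be continuous or belong to $\cM_\epsilon$. Then \eqref{E} has a symmetric solution $\psi_f$ that vanishes on $P$ and satisfies
\begin{equation}\label{rate}
\|\psi_f-\psi_0\|_{C^{1,\alpha}}\le C_\alpha\Big(\frac{\epsilon}{\ln(1/\epsilon)}\Big)^{\frac{1-\alpha}2},\qquad 0\le\alpha<1 .
\end{equation}
If $f$ is odd, we may take $\psi_f$ odd in each variable, and then $m=0$. If $f=f_1(\cdot/\epsilon)$ with $f_1\in\cM_1$ smooth, then $\psi_f$ is smooth in $(\epsilon,x,y)\in(0,\epsilon_0)\times\T$.
\end{theorem}

No steady state does better, whether or not it has a symmetry or solves a semilinear equation.

\begin{theorem}\label{sharp}
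There is $c>0$ such that every steady state $\psi$ with $\|\nabla\Delta\psi\|_{L^\infty}\le M$, where $M\ge2$, satisfies
\[
\|\psi-\psi_0\|_{C^{1,\alpha}}\ge c\,(M\ln M)^{-\frac{1-\alpha}2},\qquad 0\le\alpha<1 .
\]
For large $M$ this bound is attained, up to a factor depending on $\alpha$, by an analytic steady state with $|\Delta\psi|\le1$.
\end{theorem}

Uniqueness holds in a fixed ball and without symmetry, once the saddle values are prescribed.

\begin{theorem}\label{unique}
There is $\delta_0>0$ such that the following holds for $f\in\cM_{\epsilon_0}$. A solution of \eqref{E} with $\|\psi-\psi_0\|_{C^1}\le\delta_0$ has exactly one critical point within distance $\delta_0$ of each $p\in P$. Two such solutions with the same four critical values are translates of each other. Their constants $m$ need not be assumed equal.
\end{theorem}

\begin{remark}
The solutions of \cite{EH} vanish on $P$ together with their gradients, so they are those of Theorem \ref{exist}. Their distance to $\psi_0$ is therefore bounded above and below by multiples of the right side of \eqref{rate}.
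\end{remark}

If the saddle values are left free, the constant $m$ can be removed, and uniqueness fails.

\begin{theorem}\label{many}
For $\delta>0$, let $N(f,\delta)$ be the number of solutions, modulo translations, of
\[
-\Delta\psi=f(\psi),\qquad \|\psi-\psi_0\|_{C^1}<\delta .
\]
Fix $\delta$ and let $\epsilon\to0$. Then $N(f,\delta)\to\infty$ uniformly over continuous $f\in\cF_\epsilon$. Uniformly over odd $f\in\cM_\epsilon$,
\[
N(f,\delta)\ge\Big(\frac2\pi-o(1)\Big)\sqrt{\ln(1/\epsilon)} .
\]
\end{theorem}

\begin{remark}
Only the values of $f$ on $[-1,1]$ matter. Thus, for any continuous $f_n:\R\to[-1,1]$ that tend to $\sgn$ locally uniformly on $\R\setminus\{0\}$, the equations $-\Delta\psi=f_n(\psi)$ have solutions that converge to $\psi_0$ in every $C^{1,\alpha}$, $\alpha<1$. We do not prove an upper bound for $N(f,\delta)$.
\end{remark}

\begin{theorem}\label{patch}
There are $b>0$ and a continuous curve $[0,b]\ni a\mapsto\Psi_a\in C^1(\T)$ of steady patches,
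\[
-\Delta\Psi_a=\sgn\Psi_a-m(a),\qquad \Psi_a=a\ \text{ on }P,\qquad\Psi_0=\psi_0,
\]
whose boundary $\{\Psi_a=0\}$ is a finite union of disjoint closed analytic curves for each $a>0$. The function $m$ changes sign infinitely often as $a\to0$. In particular, $\psi_0$ is a limit of solutions of $-\Delta\psi=\sgn\psi$ with analytic free boundary.
\end{theorem}

\subsection{Main ideas of the paper}
The proof in \cite{EH} uses that odd perturbations vanish on $\Gamma=\{\psi_0=0\}$. General perturbations feel the linearized operator
\[
-\Delta-\mu,\qquad \mu=2|\nabla\psi_0|^{-1}\,\mathcal H^1|_\Gamma ,
\]
and $\mu$ has infinite mass near $P$. We show that, on H\"older functions vanishing on $P$, the kernel of this operator comes only from translations. Compactness then gives an estimate that is uniform in $f$, from which existence, the rate and uniqueness follow.

Without the constraint on $P$, the operator has infinitely many negative directions. As the saddle value $a$ decreases to zero, the eigenvalues of a related operator cross zero one at a time, and each crossing changes the sign of $m$.

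Several ingredients have earlier sources. The instability of the cross is due to Monneau and Weiss \cite{MW}. Andersson and Weiss \cite{AW} prescribed the value at the singular point at the cost of a free constant. Lemma \ref{hyp}(i) adapts the growth of the quadratic part found by Andersson, Shahgholian and Weiss \cite{ASW}. The expansion \eqref{exp} is a form of the key lemma of \cite{KS}, and Lemma \ref{level} refines the level set estimates of \cite{EH}.

\subsection{Organization of the paper}
Section 2 contains the uniform estimate and the proofs of Theorems \ref{exist} and \ref{unique}. Theorem \ref{sharp} is proved in Section 3, and Theorems \ref{many} and \ref{patch} in Section 4. Two computational lemmas are proved in the Appendix.

\subsection{Notation}
\begin{itemize}
\item $X=(x,y)$ is a point, $d(X)$ is its distance to $P$, and $B_s$ is any ball of radius $s\le1$.
\item $C,c$ are positive constants, absolute unless a subscript says otherwise. We set $\sgn0=0$ and $C^{1,0}=C^1$.
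\item $\rho=\sqrt{\epsilon/\ln(1/\epsilon)}$, and $\|g\|_*=\sup_{B_s}s^{-2/3}\int_{B_s}|g|$. Note that $\|g\|_*\le C\|g\|_{L^2}$.
\item A function $w$ is \emph{centered} if its Fourier coefficients $\hat w(1,\pm1)$ are real. Those of $\psi_0$ are real and nonzero.
\item Symmetric $C^1$ functions are even, hence centered. They are constant on $P$, and their gradient vanishes there.
\item $\cF_\epsilon$ and $\cM_\epsilon$ increase with $\epsilon$. A shift or a mollification at scale at most $\epsilon$ maps them into $\cF_{3\epsilon}$ and $\cM_{3\epsilon}$. Mollifiers are even and nonnegative.
\end{itemize}

\section{The steady states near $\psi_0$ with prescribed saddle values}
Theorems \ref{exist} and \ref{unique} both rest on Proposition \ref{key}. We first describe the functions to which it applies.

\subsection{The patch, its saddles, and some technical lemmas}
Let $S=(-1,1)^2$, and let $U$ solve $-\Delta U=1$ in $S$ with $U=0$ on $\partial S$. Then $\psi_0(x,y)=\frac1{16}U(4x-1,4y-1)$ on $[0,\frac12]^2$. On each side of $S$ we use the coordinate $t\in(-1,1)$ and write $|\nabla U|=q(t)$. The next two lemmas are proved in the Appendix.

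\begin{lemma}\label{U}
We have $-1<U_{xx},U_{yy}<0$ in $S$, and $U_{yy}\le-\frac12\le U_{xx}$ on $\{x=0\}$. With $e=1-|t|$, the function $q$ is comparable to $e\ln(2/e)$, and $|q'|\le C\ln(2/e)$. Moreover,
\begin{equation}\label{q}
q-tq'\ge\tfrac23+\tfrac25t^2,\qquad q\ge\tfrac12(1-t^2).
\end{equation}
\end{lemma}

In particular $|\nabla\psi_0|<\frac12$, and $\partial_y\psi_0>0$ for $0<x<\frac12$, $|y|<\frac14$.

\begin{lemma}\label{pot}
For $0<\gamma<1$ and $w$ on $\T$,
\begin{equation}\label{morrey}
[w]_{C^\gamma}\le C_\gamma\sup_{B_s}s^{-\gamma}\int_{B_s}|\Delta w| .
\end{equation}
If $|\Delta w|\le4$, then
\begin{equation}\label{grad}
\|\nabla w\|_\infty\le C\|\Delta w\|_*^{3/4},\qquad[\nabla w]_{C^\gamma}\le C_\gamma\|\nabla w\|_\infty^{1-\gamma}.
\end{equation}
Suppose that $|\Delta\chi|\le2$ and $\nabla\chi(z)=0$. In complex notation, put
\[
A(r)=-\frac1{4\pi}\int_{r<|\eta|<1/4}\frac{\Delta\chi(z+\eta)}{\eta^2}\,d^2\eta .
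\]
Then, for $|\zeta|\le2r\le\frac18$ and an absolute constant $C_0$,
\begin{equation}\label{exp}
\chi(z+\zeta)=\chi(z)+\re(A(r)\zeta^2)+E(\zeta),\qquad|E|+r|\nabla E|\le C_0r^2 .
\end{equation}
\end{lemma}

For $\psi_0$ at the origin, $A(r)=-\frac i\pi\ln\frac1{4r}$. Hence, with $r=|X|$,
\begin{equation}\label{psi0}
\psi_0=\frac2\pi xy\ln\frac1r+O(r^2),\qquad\nabla\psi_0=\frac2\pi(y,x)\ln\frac1r+O(r).
\end{equation}

Fix a small absolute constant $r_0$, with $\frac14\ln(1/r_0)>6C_0$. For $\delta\le r_0$, we say that $\chi$ is \emph{$\delta$-hyperbolic} if $|\Delta\chi|\le2$, $\|\chi-\psi_0\|_{C^1}\le\delta$, and for each $p\in P$ there is a critical point $z_p$ with $|z_p-p|\le\delta$ at which
\[
|A(r)|\ge\frac14\ln\frac1{\max(r,\delta)},\qquad 0<r\le r_0 .
\]

\begin{lemma}[Persistence of the saddles]\label{hyp}
Let $\delta\le r_0$, and let $f$ be nondecreasing with $|f|\le1$.
\begin{itemize}
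\item[(i)] Every solution of \eqref{E} with $\|\psi-\psi_0\|_{C^1}\le\delta$ is $\delta$-hyperbolic.
\item[(ii)] If $\chi$ is $\delta$-hyperbolic and $0<r=|X-z_p|\le r_0$, then
\begin{equation}\label{h1}
|\nabla\chi(X)|\ge|A(r)|r,\qquad|\chi(X)-\chi(z_p)|\le2|A(r)|r^2 .
\end{equation}
If also $f$ is smooth and $s\le r/4$, then
\begin{equation}\label{h2}
\int_{B_s(X)}f'(\chi)\le\frac{4s}{r|A(r)|}.
\end{equation}
\item[(iii)] The symmetric $\delta$-hyperbolic functions have $z_p=p$ and form a convex set.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|\Delta\chi|\le2$ and $\|\chi-\psi_0\|_{C^1}\le\delta$. By \eqref{psi0}, $\nabla\chi$ has degree $-1$ on $\partial B_\delta(p)$, so it vanishes somewhere in that ball. Let $z$ be any critical point with $|z-p|\le\delta$. Compute the increment of the gradient from $z$ to $z+(r,0)$ by \eqref{exp}, once for $\chi$ and once for $\psi_0$. This gives
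\begin{equation}\label{Aout}
A(r)=\pm\frac i\pi\ln\frac1r+O(1),\qquad\delta\le r\le r_0,
\end{equation}
where the sign depends only on $p$.

(i) By \eqref{Aout}, it suffices to prove that $|A|$ does not decrease as $r$ decreases, as long as $|A|\ge6C_0$. Put $R(\theta)=\re(A(r)e^{2i\theta})$. For almost every $r$,
\[
-r\frac d{dr}|A|^2=\frac1{2\pi}\int_0^{2\pi}\big[f(\psi(z+re^{i\theta}))-f(\psi(z))\big]R(\theta)\,d\theta .
\]
Let $J=f(\psi(z)+2C_0r^2)-f(\psi(z)-2C_0r^2)$. By \eqref{exp}, the integrand is nonnegative where $|R|>C_0$, and it is at least $-C_0J$ elsewhere. The two sets $\{\pm R\ge|A|/2\}$ each have measure $2\pi/3$, and on them $\pm(\psi-\psi(z))\ge2C_0r^2$. Together they contribute at least $\frac\pi3|A|J\ge2\pi C_0J$. The integral is therefore nonnegative.

(ii) The bounds \eqref{h1} follow from \eqref{exp}. On $B_s(X)$, the derivative of $\chi$ in one fixed direction is at least $\frac32|A|r-C_0r\ge|A|r$. Integrating along that direction and using $\int f'\le2$ gives \eqref{h2}.

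(iii) Since $p$ is a critical point, \eqref{h1} gives $z_p=p$. Reflection in a diagonal through $p$ shows that $A(r)$ is purely imaginary. It is continuous and never zero, so its sign is the one in \eqref{Aout}. Finally, $A$ is linear in $\chi$.
\end{proof}

\begin{lemma}[Away from the saddles]\label{away}
Let $f\in\cM_\delta$ be smooth and let $\|\chi-\psi_0\|_{C^1}\le\delta$. For each $r>0$, if $\delta$ is small depending on $r$, then
\[
\int_{B_s\cap\{d\ge r\}}f'(\chi)\le C_rs\quad\text{for every ball }B_s .
\]
As $\delta\to0$, we have $f'(\chi)\,dX\to\mu$ weakly as measures on $\T\setminus P$, uniformly in $f$ and $\chi$.
\end{lemma}

\begin{proof}
Cover $\Gamma\cap\{d\ge r\}$ by finitely many thin rectangles on which the derivative of $\psi_0$ across $\Gamma$ is bounded away from zero. The same then holds for $\chi$. In the rest of $\{d\ge r\}$ we have $|\chi|\ge c_r$, so $f'(\chi)\le C_r\delta^2$. In each rectangle, use $\chi$ as the variable of integration on the segments perpendicular to $\Gamma$. Both claims follow, because $f'$ has mass $2$ and concentrates at $0$.
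\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{key}
There are $\delta_1>0$ and $C$ with the following property. Let $f\in\cM_{\delta_1}$ be smooth, $h\in L^\infty$ and $\kappa\in\R$. Let $w\in C^1$ be centered and solve
\[
-\Delta w=Vw+h-\kappa,\qquad V=\int_0^1f'\big((1-\theta)\chi+\theta\tilde\chi\big)\,d\theta,
\]
where $\chi$ is $\delta_1$-hyperbolic. Assume one of the following.
\begin{itemize}
\item[(a)] $w=\tilde\chi-\chi$, $|\Delta w|\le4$ and $\|\tilde\chi-\psi_0\|_{C^1}\le\delta_1$. For each $p\in P$, $\tilde\chi$ has a critical point $\tilde z_p$ with $|\tilde z_p-p|\le\delta_1$ and $\tilde\chi(\tilde z_p)=\chi(z_p)$.
\item[(b)] $\chi$, $\tilde\chi$ and $w$ are symmetric, $\tilde\chi$ is $\delta_1$-hyperbolic, and $w=0$ on $P$.
\end{itemize}
Then $\|w\|_{C^{2/3}}+\|\Delta w\|_*\le C\|h\|_*$.
\end{proposition}

We deduce this from the following description of the limiting kernel.

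\begin{lemma}[Nondegeneracy]\label{kernel}
Let $v\in C^{2/3}(\T)$ vanish on $P$ and solve $-\Delta v=v\mu-\kappa$ in $\T\setminus P$, for some constant $\kappa$. Then $v$ is a linear combination of $\partial_x\psi_0$ and $\partial_y\psi_0$.
\end{lemma}

\subsubsection{Proof of Proposition \ref{key}}
If the proposition fails, there is a sequence of data, with $\delta_1$ replaced by $\delta\to0$, such that $w\neq0$ and
\begin{equation}\label{contra}
\|h\|_*=o\big(N+\|\Delta w\|_*\big),\qquad N=\|w\|_{C^{2/3}} .
\end{equation}
We omit the index of the sequence.

\emph{Size of $w$ near a saddle.} Fix $p$ and write $z=z_p$. Put $\xi=|\tilde z_p-z|\le2\delta$ in case (a), and $\xi=0$ in case (b). We claim that
\begin{equation}\label{pin}
|w(X)|\le CN(|X-z|+\xi)^{2/3}.
\end{equation}
If $\xi=0$, this holds because $w(z)=0$. If $\xi>0$, then \eqref{h1} and the interior gradient estimate on $B_\xi(\tilde z_p)$ give
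\[
|A(\xi)|\xi\le|\nabla\chi(\tilde z_p)|=|\nabla w(\tilde z_p)|\le CN\xi^{-1/3}+C\xi .
\]
Since $|A(\xi)|\to\infty$, the last term can be absorbed, and
\begin{equation}\label{xi}
|A(\xi)|\,\xi^{4/3}\le CN .
\end{equation}
Thus $|w(\tilde z_p)|=|\chi(z)-\chi(\tilde z_p)|\le2|A(\xi)|\xi^2\le CN\xi^{2/3}$, which proves \eqref{pin}.

\emph{Estimate of $Vw$ near a saddle.} Fix $r\le r_0$ and put $\Lambda=\frac14\ln(1/r)$. Eventually $2\delta\le r$, so that $|A|\ge\Lambda$ on $(0,r]$. Let $B_s$ be any ball. In case (a) we have $|Vw|=|f(\tilde\chi)-f(\chi)|\le2$, and \eqref{xi} gives
\[
\int_{B_s\cap B_\xi(z)}|Vw|\le Cs^{2/3}\xi^{4/3}\le CNs^{2/3}/\Lambda .
\]
Next consider an annulus $\{R/2<|X-z|\le R\}$ with $R=2^{-j}r>\xi$. On it $|w|\le H:=CNR^{2/3}$. Its intersection with $B_s$ is covered by a bounded number of balls of radius $\min(s,R)/8$ centered in the annulus. In case (a) we use
\[
|Vw|\le\int_{-H}^Hf'(\chi+t)\,dt
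\]
and apply \eqref{h2} to the shifts of $f$. In case (b) we use $|Vw|\le HV$, Lemma \ref{hyp}(iii) and \eqref{h2}. In both cases the annulus contributes at most $CNR^{-1/3}\min(s,R)/\Lambda$. Summing over $j$, we obtain
\begin{equation}\label{inner}
\|Vw\,\mathbf 1_{B_r(z_p)}\|_*\le\frac{CN}{\ln(1/r)} .
\end{equation}

\emph{Passage to the limit.} Let $g_r$ be the restriction of $Vw$ to the complement of the four balls $B_r(z_p)$. By Lemma \ref{away}, eventually $\int_{B_s}|g_r|\le C_rNs$. Taking $r=r_0$ gives $\|Vw\|_*\le CN$. Since $\kappa=\int(Vw+h)$, it follows from \eqref{contra} that $\|h\|_*=o(N)$ and $|\kappa|\le CN$.

Now apply \eqref{morrey}. For each $r$, the function $w/N$ is eventually the sum of a function of norm at most $C_r$ in $C^{3/4}$ and a function of norm at most $C/\ln(1/r)$ in $C^{2/3}$. So the sequence $w/N$ is precompact in $C^{2/3}$. Let $v$ be a limit point. It has norm one, is centered, and vanishes on $P$ by \eqref{pin}. By Lemma \ref{away}, it solves the equation of Lemma \ref{kernel}. Hence $v=\beta_1\partial_x\psi_0+\beta_2\partial_y\psi_0$. The coefficients $\hat v(1,\pm1)=2\pi i(\beta_1\pm\beta_2)\hat\psi_0(1,\pm1)$ are real only if $v=0$, a contradiction.\qed

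\subsubsection{Proof of Lemma \ref{kernel}}
We may assume that $v$ is even or odd in each variable. Then $\kappa=0$ unless $v$ is even in both. Rescale the cell $(0,\frac12)^2$ to $S$, keeping the names $v$ and $\kappa$, and let $\nu$ be the outer normal. We have $\Delta v=\kappa$ in $S$. On each side,
\[
v=0\ \text{ if $v$ is odd across it},\qquad v_\nu=v/q\ \text{ if $v$ is even across it}.
\]
Thus $v$ is smooth up to the open sides. At distance $e$ from a corner, $|v|\le Ce^{2/3}$. By Lemma \ref{U}, the Robin coefficient is bounded in $C^1$ after rescaling by $e$, so Schauder estimates give $|\nabla v|\le Ce^{-1/3}$. With these bounds, all integrals below converge and the corners contribute nothing to the integrations by parts.

If $v$ is odd in both variables, then $v=0$ by the maximum principle.

\emph{The case of four Robin sides.} Put $g=v_\nu=v/q$. On $\partial S$ we have $X\cdot\nu=1$ and $X\cdot\nabla v=g+tv_t$. Rellich's identity reads
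\[
2\kappa\int_SX\cdot\nabla v=\int_{\partial S}\big(g^2-v_t^2+2tv_tg\big)=-\int_{\partial S}\big(v_t^2+(q-tq'-1)g^2\big),
\]
where we integrated $(t/q)(v^2)_t$ by parts on each side. Put $I=\int_{\partial S}(t^2-\frac13)g$. Since $\int_{\partial S}g=4\kappa$,
\[
\int_SX\cdot\nabla v=\frac12\int_{\partial S}(1+t^2)g-\frac\kappa2\int_S|X|^2=\frac I2+\frac{4\kappa}3 .
\]
By Cauchy--Schwarz, $I^2\le\frac{32}{45}\int_{\partial S}g^2$. Therefore
\[
\int_{\partial S}\big(v_t^2+(q-tq'-1)g^2\big)=-\kappa I-\frac83\kappa^2\le\frac3{32}I^2\le\frac1{15}\int_{\partial S}g^2 .
\]
Inserting \eqref{q}, we find
\[
\int_{\partial S}v_t^2\le\frac25\int_{\partial S}(1-t^2)\frac{v^2}{q^2}\le\frac85\int_{\partial S}\frac{v^2}{1-t^2}.
\]
On $H^1_0(-1,1)$ one has $\int v_t^2\ge2\int v^2/(1-t^2)$, because $1-t^2$ is a positive solution of the associated equation. Hence $v=0$ on $\partial S$. It follows that $g=0$, $\kappa=0$ and $v=0$.

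\emph{The case of two Robin sides.} We may assume that $v=0$ on $\{y=\pm1\}$, and that $v$ is even or odd about each axis of $S$. We must show that $v$ is a multiple of $U_x$. Suppose it is not.

Work in $S_+=[0,1]^2$, and consider the harmonic functions
\[
H_1=-U_x,\qquad H_2=-yU_x-(1-x)U_y .
\]
Both satisfy $H_\nu=H/q$ on $\{x=1\}$, since $U_y=0$ and $U_{xx}=-1$ there. Lemma \ref{U} gives two further facts.
\begin{itemize}
\item $H_1>0$ outside $\{x=0\}\cup\{y=1\}$, and $\partial_\nu H_1=0$ on $\{y=0\}$.
\item $H_2>0$ outside $\{y=0\}\cup\{(1,1)\}$, and $\partial_\nu H_2=yU_{xx}-U_y\ge0$ on $\{x=0\}$.
\end{itemize}
Let $D$ be a component of $\{v\ne0\}$ in $S_+$. Put $u=|v|\mathbf 1_D$ and $u_\sigma=(u-\sigma)_+$. Testing the equation with $u_\sigma$ and letting $\sigma\downarrow0$ gives
\[
\int_{S_+}|\nabla u|^2=\int_{\{x=1\}}u^2/q .
\]
In particular $D$ meets $\{x=1\}$. If $D$ misses $\{x=0\}$, take $H=H_1$. If it misses $\{y=0\}$, take $H=H_2$. In either event $H>0$ on the support of $u_\sigma$, and
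\begin{align*}
\int_{S_+}H^2\Big|\nabla\frac{u_\sigma}H\Big|^2&=\int_{S_+}|\nabla u_\sigma|^2-\int_{\partial S_+}\frac{H_\nu}Hu_\sigma^2\\
&\le\int_{S_+}|\nabla u_\sigma|^2-\int_{\{x=1\}}\frac{u_\sigma^2}q\longrightarrow0 .
\end{align*}
So $u$ is a positive multiple of $H$. For $H_1$ this contradicts our assumption. For $H_2$ it contradicts $v=0$ on $\{y=1\}$.

Thus every component meets the left, right and bottom sides of $S_+$, and $v$ is even about both axes. There is only one component. Indeed, two components would contain disjoint arcs from the left side to the right side, and the lower arc would separate the other component from the bottom. So we may assume that $v\ge0$, and then $v>0$ in $S$. Green's identity for $v$ and $H_1$ on $S_+$ gives $\int_0^1(vU_{xx})(0,y)\,dy=0$. This contradicts $U_{xx}<0$.\qed

\subsection{On the uniqueness of the steady states}
We decrease $\delta_1$ so that $2\delta_1\le r_0$ and Lemma \ref{away} applies with $r=r_0$. By \eqref{h1}, and because $\nabla\psi_0\ne0$ on $\Gamma\setminus P$, we may also assume that every $\delta_1$-hyperbolic $\chi$ satisfies
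\begin{equation}\label{crit}
\{\nabla\chi=0\}\cap\{|\chi|\le\delta_1\}\subset\{z_p:p\in P\}.
\end{equation}
In particular, the level sets $\{\chi=t\}$ with $|t|\le\delta_1$ have measure zero. We take $\epsilon_0\le\delta_1/3$.

\begin{proof}[Proof of Theorem \ref{unique}]
The statement on critical points follows from Lemma \ref{hyp}. Let $\psi$ and $\tilde\psi$ be two solutions with the same critical values. Translations of size $O(\delta_0)$ make them centered. They then lie within $C\delta_0^{1/2}\le\delta_1$ of $\psi_0$ in $C^1$, so they are $\delta_1$-hyperbolic.

Let $f_n$ be mollifications of $f$. Apply Proposition \ref{key}(a) with the profile $f_n$, with $w=\tilde\psi-\psi$, and with
\[
h_n=(f-f_n)(\tilde\psi)-(f-f_n)(\psi).
\]
The jumps of $f$ form a countable subset of $[-\epsilon_0,\epsilon_0]$. By \eqref{crit}, $h_n\to0$ boundedly almost everywhere. Hence $\|h_n\|_*\to0$ and $w=0$.
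\end{proof}

For centered solutions no translation is needed. They coincide as soon as they lie within $\delta_1$ of $\psi_0$ and have the same saddle values.

\subsection{On the existence of the steady states}
Let $\cX$ be the space of symmetric $C^1$ functions that vanish on $P$.

\begin{lemma}[Level set estimate]\label{level}
If $w\in\cX$, and $\epsilon$ and $\beta=\|w\|_{C^1}$ are small, then
\[
\Big\|\min\Big(1,\frac{\epsilon^2}{(\psi_0+w)^2}\Big)\Big\|_*\le C\Big(\rho+\frac\beta{\ln(1/\beta)}\Big)^{4/3}.
\]
\end{lemma}

\begin{proof}
Put $\psi=\psi_0+w$. The torus is the union of sixteen triangles with apex in $P$, and it suffices to treat $\{|y|<x<\frac14\}$. By \eqref{psi0} and the positivity of $\partial_y\psi_0$,
\[
\partial_y\psi_0\ge cx\ln\tfrac1x\ \text{ if }|y|\le\tfrac x2,\qquad|\psi_0|\ge cx^2\ln\tfrac1x\ \text{ if }\tfrac x2\le|y|\le x .
\]
Let $R=\rho+C_1\beta/\ln(1/\beta)$, with $C_1$ large. Since $|\nabla w|\le\beta$ and $|w|\le2\beta x$, these bounds hold for $\psi$ when $x\ge R$, with $c/2$ in place of $c$. For such $x$,
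\[
\int_{-x}^x\min\Big(1,\frac{\epsilon^2}{\psi^2}\Big)dy\le\frac{C\epsilon}{x\ln(1/x)}\le\frac{C\rho^2}x\Big(1+\ln\frac x\rho\Big)\le CR^{4/3}x^{-1/3}.
\]
For $x<R$ the integral is at most $2x\le2R^{4/3}x^{-1/3}$. Finally, the integral of $x^{-1/3}$ over an interval of length $2s$ is at most $Cs^{2/3}$.
\end{proof}

For bounded symmetric $g$, let $Kg\in\cX$ solve $-\Delta Kg=g-\int g$. The operator $K$ is compact. For $w\in\cX$, the function $\psi_0+w$ solves \eqref{E} exactly when $w$ is a fixed point of
\[
T_f(w)=K[f(\psi_0+w)-\sgn\psi_0].
\]

\begin{lemma}\label{degree}
There is an open ball $\cB\subset\cX$ about $0$, of radius $\delta_2\le\delta_1$, such that the following holds if $\epsilon_0$ is small. For $\epsilon\le3\epsilon_0$ and continuous $f\in\cF_\epsilon$, each fixed point of $T_f$ in $\overline\cB$ satisfies $\|w\|_{C^1}\le C\rho<\delta_2$, and $\deg(I-T_f,\cB,0)=\pm1$.
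\end{lemma}

\begin{proof}
Put $\tilde f=\tanh(\cdot/\epsilon)$. For $\sigma\in[0,1]$, consider
\[
w=\sigma T_f(w)+(1-\sigma)K[\tilde f(\psi_0+w)-\tilde f(\psi_0)],\qquad w\in\overline\cB .
\]
A solution has $|\Delta w|\le4$. Proposition \ref{key}(a) applies to it with the profile $\tilde f$, with $\chi=\psi_0$, and with
\[
h=\sigma\big[(f-\tilde f)(\psi_0+w)+(\tilde f-\sgn)(\psi_0)\big].
\]
By \eqref{grad} and Lemma \ref{level}, the norm $\beta=\|w\|_{C^1}$ satisfies
\[
\beta\le C\|h\|_*^{3/4}\le C\rho+\frac{C\beta}{\ln(1/\beta)} .
\]
Choose $\delta_2$ so that the last term is at most $\beta/2$. Then $\beta\le C\rho$, which is less than $\delta_2$ for small $\epsilon_0$. So the degree does not depend on $\sigma$.

At $\sigma=0$ we have $h=0$, and the only solution is $w=0$. The linearization $I-K[\tilde f'(\psi_0)\,\cdot\,]$ there is injective by Proposition \ref{key}(b). Hence the degree is $\pm1$.
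\end{proof}

\subsection{The dependence on the profile}
For nondecreasing $f$, we write $f_n\to f$ if, whenever $t_n\to t$, all limit points of $f_n(t_n)$ lie in $[f(t-),f(t+)]$.

\begin{lemma}\label{cont}
Let $|f_n|\le1$ and $f_n\to f\in\cM_{\epsilon_0}$. Let $\psi_n\in\psi_0+\overline\cB$ solve \eqref{E} with profile $f_n$ and constant $m_n$. Then \eqref{E} has a unique solution $(\psi,m)$ with profile $f$ and $\psi\in\psi_0+\overline\cB$. Moreover, $\psi_n\to\psi$ in $C^1$ and $m_n\to m$.
\end{lemma}

\begin{proof}
Along a subsequence, $\psi_n\to\psi$ in $C^1$, $m_n\to m$, and $f_n(\psi_n)\to g$ weakly in $L^2$. Then $-\Delta\psi=g-m$ and $f(\psi-)\le g\le f(\psi+)$. On any level set of $\psi$ we have $\Delta\psi=0$, and so $g=m$, almost everywhere. Thus $\psi$ solves \eqref{E} for a nondecreasing profile that differs from $f$ only at jumps. By Lemma \ref{hyp}(i) and \eqref{crit}, the corresponding level sets are null, so $\psi$ solves \eqref{E} for $f$ itself. Uniqueness was shown in Section 2.3, and it implies that the whole sequence converges.
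\end{proof}

\subsubsection{Concluding the proof of Theorem \ref{exist}}
For continuous $f$, Lemma \ref{degree} gives a solution with $\|\psi_f-\psi_0\|_{C^1}\le C\rho$. For $f\in\cM_\epsilon$, we mollify and use Lemma \ref{cont}. The second inequality in \eqref{grad} then gives \eqref{rate}. If $f$ is odd, the same argument works in the subspace of $\cX$ of functions odd in each variable, where $m=0$.

Finally, let $f=f_1(\cdot/\epsilon)$ with $f_1\in\cM_1$ smooth. On $\cX\cap C^k$, the operator $I-K[f'(\psi_f)\,\cdot\,]$ is a compact perturbation of the identity. It is injective by Proposition \ref{key}(b). The implicit function theorem and uniqueness in $\cB$ show that $\epsilon\mapsto\psi_f$ is smooth with values in $C^k$, for every $k$.\qed

\section{The optimality of the rate}
We prove Theorem \ref{sharp}. Streamlines that pass near a saddle are squeezed together further out, so a Lipschitz vorticity must be nearly constant near the saddle.

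Let $\sigma>0$ be a small absolute constant. Put
\[
r=\sigma(M\ln M)^{-1/2},\qquad L=\ln(1/r),\qquad w=\psi-\psi_0,\qquad v=\nabla w(0).
\]
Suppose that $\|w\|_{C^{1,\alpha}}\le\sigma r^{1-\alpha}$. We derive a contradiction from the resulting bound
\begin{equation}\label{hol}
|\nabla w(X)-v|\le2\sigma\max(r,|X|).
\end{equation}

\emph{Estimate of $v$.} Let $\varphi\ge0$ be a fixed radial bump function, rescaled to the ball of radius $r$ about $(2r,0)$. Set
\[
\mathcal I(\chi)=\int\Delta\chi\,\nabla^\perp\chi\cdot\nabla\varphi=-\int D^2\varphi(\nabla\chi,\nabla^\perp\chi).
\]
Steadiness gives $\mathcal I(\psi)=\mathcal I(\psi_0)=0$. The first formula gives
\[
\mathcal I(\psi_0+v\cdot X)=2v_1\int\varphi(x,0)\,dx=crv_1 .
\]
Compare this with $\mathcal I(\psi)$ by the second formula. Using \eqref{psi0}, \eqref{hol} and $\int|D^2\varphi|\le C$, we get $|v_1|\le C\sigma(rL+|v|)$. A bump about $(0,2r)$ gives the same bound for $v_2$. Hence $|v|\le C\sigma rL$.

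\emph{Oscillation of the vorticity.} Let $\Sigma=\{r\le x\le x_0,\ |y|\le x\}$. Choose first $x_0$ and then $\sigma$ small. By \eqref{psi0}, \eqref{hol} and the bound on $v$,
\[
\nabla\psi=\frac2\pi\big((y,x)+e(x,y)\big)\ln\frac1x,\qquad|e|\le x/4\quad\text{in }\Sigma .
\]
The streamlines in $\Sigma$ are thus graphs over $x$, with negative slope on $\{y=x\}$ and positive slope on $\{y=-x\}$. So every streamline through $Q=[r,2r]\times[-r,r]$ reaches $\{x=x_0\}$ inside $\Sigma$.

The oscillation of $\psi$ on $Q$ is at most $Cr^2L$, and $\partial_y\psi\ge c$ on $\Sigma\cap\{x=x_0\}$. These streamlines therefore arrive within distance $Cr^2L$ of one another. Since $\Delta\psi$ is constant along them,
\[
\operatorname{osc}_Q\Delta\psi\le CMr^2L\le C\sigma .
\]
On the other hand, by \eqref{hol} and the divergence theorem, the averages of $\Delta\psi$ on the upper and lower halves of $Q$ are $-1+O(\sigma)$ and $1+O(\sigma)$. This is a contradiction for small $\sigma$.

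For the last assertion, apply Theorem \ref{exist} to $f(t)=\tanh(Mt)$, with $\epsilon=1/M$. The solution is analytic, and $|\nabla\Delta\psi_f|\le M|\nabla\psi_f|\le M$.\qed

\section{Symmetry-breaking steady states near $\psi_0$}
Fix a small $b\le\epsilon_0/3$. Let $f\in\cM_\epsilon$ be odd, with $\epsilon\le b$. For $0\le a\le b$, put $\Psi_a=a+\psi_{f(\cdot+a)}$. This function is symmetric, equals $a$ on $P$, and satisfies
\begin{equation}\label{Psi}
-\Delta\Psi_a=f(\Psi_a)-m_f(a),\qquad\|\Psi_a-\psi_0\|_{C^1}\le C\sqrt{\max(a,\epsilon)}\le\delta_1 .
\end{equation}
We have $m_f(0)=0$. By Lemma \ref{cont}, $\Psi_a$ and $m_f(a)$ depend continuously on $(f,a)$. The main result of this section is the following.

\begin{proposition}\label{osc}
For each $\ell>\pi$, the function $m_f$ takes nonzero values of alternating sign along a monotone sequence of at least $\frac2\ell\sqrt{\ln(1/\epsilon)}-C_{b,\ell}$ points of $[\epsilon,b]$.
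\end{proposition}

\subsection{On the proof of Proposition \ref{osc}}
Assume first that $f$ is smooth. For $a\in[\epsilon,b]$, set
\[
w_a=\Psi_a-\Psi_0,\qquad V_a=\int_0^1f'(\Psi_0+\theta w_a)\,d\theta,\qquad L_a=-\Delta-V_a .
\]
Then $|\nabla w_a|\le1$, and
\begin{equation}\label{secant}
L_aw_a=-m_f(a),\qquad w_a=a\ \text{ on }P .
\end{equation}
Let $\lambda_1(a)\le\lambda_2(a)\le\cdots$ be the eigenvalues of $L_a$ on symmetric functions. They are continuous in $a$, since $V_a$ is continuous with values in $L^\infty$.

\begin{lemma}\label{sign}
There is an absolute $c_0>0$ with $\max(|\lambda_k|,|\lambda_{k+1}|)\ge c_0$ for all $k$ and $a$. If $\lambda_J>0$ on $[\epsilon,b]$, then $m_f=\lambda_1\cdots\lambda_J\,\Theta$ on $[\epsilon,b]$, where $\Theta$ is continuous and never zero.
\end{lemma}

\begin{proof}
By Proposition \ref{key}(b), for smooth $\phi\in\cX$ and every constant $\kappa$,
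\begin{equation}\label{L2}
\|\phi\|_{L^2}\le C\|L_a\phi+\kappa\|_{L^2}.
\end{equation}
Any two independent eigenfunctions have a nonzero combination in $\cX$. This gives the first claim.

If no eigenvalue vanishes at $a$, then $m_f(a)\ne0$ by \eqref{secant}. Suppose instead that $\lambda_k(a_*)=0$. This eigenvalue is simple, so near $a_*$ it has a normalized eigenfunction $\phi_a$ that depends continuously on $a$. At $a=a_*$, \eqref{L2} gives three facts.
\begin{itemize}
\item $\phi_a(0)\ne0$.
\item $w_a=a\phi_a/\phi_a(0)$, because the difference lies in $\cX$ and $L_a$ maps it to a constant.
\item $\int\phi_a\ne0$. Otherwise $L_a\eta=1$ would have a symmetric solution. Adding a multiple of $\phi_a$ would put $\eta$ in $\cX$ and force $\eta=0$.
\end{itemize}
Near $a_*$, testing \eqref{secant} with $\phi_a$ gives
\[
m_f(a)=-\lambda_k(a)\,\frac{\int w_a\phi_a}{\int\phi_a}.
\]
The quotient is continuous, nonzero, and independent of the sign of $\phi_a$. It defines $\Theta$ near $a_*$.
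\end{proof}

\begin{lemma}\label{index}
The operator $L_b$ has at most $C_b$ nonpositive eigenvalues. For each $\ell>\pi$, the operator $L_\epsilon$ has at least $\frac2\ell\sqrt{\ln(1/\epsilon)}-C_\ell$ negative eigenvalues.
\end{lemma}

\begin{proof}
\emph{Upper bound at $a=b$.} On $\{d\le b/2\}$ we have $w_b\ge b/2$, so $V_b\le4/b$. Elsewhere we use Lemma \ref{hyp}(iii), \eqref{h2} and Lemma \ref{away}. Together these give $\int_{B_s}V_b\le C_bs$ for all balls. Let $G_1$ be the kernel of $(1-\Delta)^{-1}$. By the Birman--Schwinger bound, the number of nonpositive eigenvalues is at most
\[
\iint(1+V_b(X))\,G_1(X-X')^2\,(1+V_b(X'))\,dX\,dX' .
\]
This is at most $C_b$, since $G_1$ has a logarithmic singularity.

\emph{Lower bound at $a=\epsilon$.} Let $\chi=\Psi_0+\theta w_\epsilon$. Consider the circle $|X|=r=e^{-t}$, where $t_0\le t\le\frac12\ln(1/\epsilon)$ and $t_0$ is a large constant. By \eqref{Psi} and $|\chi(0)|\le\epsilon\le r^2$, the expansions \eqref{psi0} hold for $\chi$ on this circle.

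At the four diagonal points of the circle, $\chi$ alternates in sign and $|\chi|\ge\epsilon t/4$. So the variation of $f(\chi)$ around the circle is at least $8-C/t^2$. The angular derivative of $\chi$ is at most $r^2(2t/\pi+C)$ in absolute value. Dividing and averaging in $\theta$, we get
\[
r^2\int_0^{2\pi}V_\epsilon(re^{i\vartheta})\,d\vartheta\ge\frac{4\pi}t-\frac C{t^2}.
\]
Take a symmetric test function $\phi=Y(\ln(1/d))$, with $Y$ supported in the above range of $t$. With $\tau=\sqrt{8t}$,
\begin{align*}
\langle L_\epsilon\phi,\phi\rangle&\le8\pi\int\Big(Y_t^2-\Big(\frac2t-\frac C{t^2}\Big)Y^2\Big)dt\\
&=32\pi\int\Big(Y_\tau^2-\Big(1-\frac{4C}{\tau^2}\Big)Y^2\Big)\frac{d\tau}\tau .
\end{align*}
Since $\ell>\pi$, this is negative when $Y=\sin(\pi(\tau-\tau_1)/\ell)$ on $[\tau_1,\tau_1+\ell]$ and $\tau_1\ge C_\ell$. The variable $\tau$ ranges up to $2\sqrt{\ln(1/\epsilon)}$. Counting disjoint intervals and applying the min-max principle finishes the proof.
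\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
By Lemma \ref{index}, there are at least $\frac2\ell\sqrt{\ln(1/\epsilon)}-C_{b,\ell}$ consecutive $k$ for which $\lambda_k+\lambda_{k+1}$ is negative at $\epsilon$ and positive at $b$. Let $a_k$ be the largest zero of this sum. The sequence $a_k$ is nonincreasing.

By Lemma \ref{sign}, $\lambda_{k+1}(a_k)=-\lambda_k(a_k)\ge c_0$. So $L_{a_k}$ has exactly $k$ negative eigenvalues, and the signs of $m_f(a_k)$ alternate. Moreover,
\begin{equation}\label{mlow}
|m_f(a_k)|=\|L_{a_k}w_{a_k}\|_{L^2}\ge c_0\|w_{a_k}\|_{L^2}\ge c\epsilon^2,
\end{equation}
because $w_{a_k}\ge\epsilon/2$ on $\{d\le\epsilon/2\}$.

If $f$ is not smooth, we may assume that $3\epsilon\le b$. Apply the result to mollifications of $f$, which lie in $\cM_{3\epsilon}$, and pass to a subsequence along which the points converge. By \eqref{mlow} and the continuity of $m_f(a)$ in $(f,a)$, the signs still alternate in the limit.
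\end{proof}

\subsection{On the proof of Theorem \ref{many}}
Choose $b$ with $C\sqrt b<\delta$. The solutions constructed below are symmetric, and their Fourier coefficients at $(1,\pm1)$ have the same signs as those of $\psi_0$. A translation $(\tau_1,\tau_2)$ between two of them must therefore satisfy $\tau_1\pm\tau_2\in\mathbb Z$, so it preserves $P$. Hence solutions with different values on $P$ are not translates of each other.

For odd $f\in\cM_\epsilon$, each zero of $m_f$ gives a solution. The stated lower bound follows from Proposition \ref{osc} and the intermediate value theorem.

For the general statement, fix $k$. Since $\sgn\in\cM_\epsilon$ for every $\epsilon$, there are points $0<a_0<\dots<a_k\le b$ at which $m_{\sgn}$ is nonzero with alternating signs. Let $f\in\cF_\epsilon$ be continuous, with $\epsilon\le b$. By Lemma \ref{degree}, the maps $T_{f(\cdot+a)}$, $0\le a\le b$, have no fixed point on $\partial\cB$, and the degree is nonzero. The Leray--Schauder continuation theorem \cite{LS} gives, for each $j<k$, a connected set
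\[
\mathcal C_j\subset\{(a,w)\in[a_j,a_{j+1}]\times\cB:\ w=T_{f(\cdot+a)}(w)\}
\]
that meets both $\{a=a_j\}$ and $\{a=a_{j+1}\}$. The function $m=\int f(a+\psi_0+w)$ is continuous on $\mathcal C_j$.

By Lemma \ref{cont}, as $\epsilon\to0$ the value of $m$ at any fixed point with $a=a_j$ tends to $m_{\sgn}(a_j)$, uniformly in $f$. So, for small $\epsilon$, $m$ vanishes at a point of $\mathcal C_j$ with $a_j<a<a_{j+1}$. There $\psi=a+\psi_0+w$ solves $-\Delta\psi=f(\psi)$. Thus $N(f,\delta)\ge k$.\qed

\subsection{On the proof of Theorem \ref{patch}}
Take $f=\sgn$ in \eqref{Psi}. Proposition \ref{osc} applies for all small $b$ and all $\epsilon\le b$, which gives the sign changes. For $0<a\le b$, zero is a regular value of $\Psi_a$ by \eqref{crit}. So the zero set is a finite union of disjoint closed $C^1$ curves.

Their analyticity follows from the hodograph argument of Kinderlehrer, Nirenberg and Spruck \cite{KNS}. Near a zero, rotate so that $\partial_y\Psi_a>0$, and define $Y\in C^{1,1/2}$ by $\Psi_a(x,Y(x,t))=t$. Then
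\[
\partial_x\Big(\frac{Y_x}{Y_t}\Big)-\partial_t\Big(\frac{1+Y_x^2}{2Y_t^2}\Big)=\sgn t-m(a).
\]
This equation is elliptic, and its right side does not depend on $x$. Difference quotients and Schauder estimates give $\partial_x^kY\in C^{1,1/2}$ for every $k$. Hence $Y$ is smooth up to $\{t=0\}$ from each side.

The pair $(Y(x,t),Y(x,-t))$ solves an analytic elliptic system in $\{t>0\}$. Its two components have equal values and opposite normal derivatives on $\{t=0\}$, and these transmission conditions are coercive. Smooth solutions of such problems are analytic up to the boundary \cite{KNS,M}. In particular, $Y(\cdot,0)$ is analytic.\qed

\appendix
\section{}

\subsection{Proof of Lemma \ref{U}}
With $k_j=(j+\frac12)\pi$, separation of variables gives
\[
U=\frac{1-y^2}2-\sum_{j\ge0}\frac{2(-1)^j}{k_j^3}\frac{\cosh k_jx}{\cosh k_j}\cos k_jy .
\]
Thus $-U_{xx}$ is the harmonic measure of the two vertical sides. It lies in $(0,1)$, and it equals $\frac12$ on the diagonals by symmetry. By the maximum principle it is at most $\frac12$ where $|x|\le|y|$. Since $U_{xx}+U_{yy}=-1$, the claims on $U$ follow.

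Next, $q(t)=\sum_j2(-1)^jk_j^{-2}\tanh k_j\cos k_jt$. At $t=0$ the series alternates with decreasing terms, and its first four terms give $q(0)\ge\frac8{\pi^2}\cdot0.825>\frac23$. Differentiating in the sense of distributions on $(-1,1)$,
\[
-q''(t)=\frac1{\cos(\pi t/2)}-2\sum_{j\ge0}(-1)^j(1-\tanh k_j)\cos k_jt .
\]
The last term is bounded by $4\sum_je^{-2k_j}=2/\sinh\pi<\frac15$. So $-q''\ge\frac45$, and $-q''$ is comparable to $1/e$. Together with $q'(0)=q(\pm1)=0$, this gives the behavior at the endpoints.

For $t>0$ we have $(q-tq')'=-tq''\ge\frac45t$, which proves the first bound in \eqref{q}. The function $q-\frac25(1-t^2)$ is concave, vanishes at $\pm1$, and is at least $\frac4{15}$ at $0$. It is therefore at least $\frac4{15}(1-|t|)\ge\frac2{15}(1-t^2)$, which proves the second bound.\qed

\subsection{Proof of Lemma \ref{pot}}
The Green's function $G$ of $\T$ is smooth away from $0$, and near $0$ it differs from $\frac1{2\pi}\ln|X|$ by a smooth function. Let $l=|X-X'|$. If $|X-Z|>2l$, then $|G(X-Z)-G(X'-Z)|\le Cl/|X-Z|$. Otherwise the difference is at most $C\ln(4l/|X-Z|)+C\ln(4l/|X'-Z|)$. Summing over dyadic annuli gives \eqref{morrey}.

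In the same way,
\[
|\nabla w|\le C\sum_{s\text{ dyadic}}\min\big(s,\ \|\Delta w\|_*\,s^{-1/3}\big)\le C\|\Delta w\|_*^{3/4}.
\]
The second bound in \eqref{grad} is the interior $C^{1,\gamma}$ estimate on balls of radius comparable to $\|\nabla w\|_\infty$. At larger distances it is trivial.

For \eqref{exp}, let $\partial=\frac12(\partial_x-i\partial_y)$. Since $\partial\chi(z)=0$,
\[
\partial\chi(z+\zeta)=\int\big[\partial G(\zeta-\eta)-\partial G(-\eta)\big]\Delta\chi(z+\eta)\,d^2\eta .
\]
The regions $|\eta|<4r$ and $|\eta|>\frac14$ contribute $O(r)$. In between, the bracket equals $-\zeta/(4\pi\eta^2)+O(r^2|\eta|^{-3}+r)$. Since $A(4r)=A(r)+O(1)$, we get $\partial\chi(z+\zeta)=A(r)\zeta+O(r)$. This bounds $\nabla E$, and integration bounds $E$.\qed

\end{document}
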